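\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\PP}{{\bf P}}
\newcommand{\CC}{{\bf C}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cT}{{\cal T}}
\newcommand{\Mb}{\overline M}
\newcommand{\ev}{{\rm ev}}
\newcommand{\wt}{\widetilde}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.} }

\begin{document}
\begin{center}{\bf GENUS ONE CURVES IN $\PP^n$ WITH FIXED $j$ INVARIANT\\
AND THE DOUBLE POINT FORMULA}
\end{center}
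\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Ionel's formula for the number $\tau_d$ of degree $d$
elliptic curves in $\PP^n$ with fixed $j$ invariant, for all $n$, $d$ and $j$.
We read it as a double point formula for a family of rational curves, in which
the correction term is the contribution of the diagonal. Dimension counts and
Nakayama's lemma take the place of the gluing analysis.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction.}

How many curves of given degree and genus in $\PP^n$ meet a collection of
subvarieties in general position? In genus zero the answer $\sigma_d$ is given by
the recursions of Kontsevich--Manin \cite{km} and Ruan--Tian \cite{rt}. This paper
concerns the number $\tau_d$ of genus one curves whose normalization has a
prescribed $j$ invariant.

Pandharipande \cite{p} found $\tau_d$ for $\PP^2$. Ionel \cite{i} treated every
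$\PP^n$ by comparing $\tau_d$ with the invariant $RT_{d,1}$, which counts solutions
of a perturbed Cauchy--Riemann equation. The two numbers differ because, as the
perturbation is turned off, some solutions converge to maps that contract the
torus. She counted these by gluing, using Taubes' obstruction bundle. Zinger
\cite{z}, again by analysis, obtained another expression for the difference. He
also observed that for $n\ge5$ the blow up in \cite{i} requires a nowhere vanishing
bundle map which is not constructed there. On the algebraic side, Nguyen \cite{n}
computes $\tau_d$ by different recursions, and Lee and Oh \cite{lo} prove a related
comparison for varying $j$, using virtual classes and the desingularization of
\cite{vz}.

Our approach needs no model of the genus one moduli space near a contracted
torus. We only show that such maps cannot be limits of holomorphic tori if they
meet the constraints, and then we compute in genus zero. This proves the theorem
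in its original form.

\begin{theorem}[Ionel]\label{main}
Let $\beta_1,\dots,\beta_k$ be general constraints in $\PP^n$ as in Section
\ref{setup}. Let $\cU_d$ be the $(n-1)$-dimensional space of 1-marked rational
curves of degree $d$ through them, with evaluation map $\ev$, and let
$\wt L\to\wt\cU_d$ be the blow up of the relative tangent bundle (Definition
\ref{ltilde}). Then
\[
n_j\tau_d(\beta_1,\dots,\beta_k)=RT_{d,1}(\beta_1\,|\,\beta_2,\dots,\beta_k)
-\sum_{i=0}^{n-1}\binom{n+1}{i+2}\int_{\wt\cU_d}\ev^*(H^{n-1-i})\,c_1^i(\wt L^*),
\]
where $H$ is the hyperplane class and $n_j$ is the number of automorphisms of the
elliptic curve that fix a point.
\end{theorem}

Let $\delta$ be the number of rational curves through the constraints, each taken
with an ordered pair of distinct points that have the same image. We show that both
sides equal $\delta$. For the left side, we let $j\to\infty$. For the right side,
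we use Ruan and Tian's expression for $RT_{d,1}$ in terms of the $\sigma_d$. It
says that $RT_{d,1}$ is the intersection number counting \emph{all} pairs of points
with the same image, and we show that the sum in the theorem accounts for the pairs
that are not distinct. This expression is our only input from symplectic geometry.
It says nothing about $\tau_d$ or about contracted tori, and it is also how
$RT_{d,1}$ is evaluated in \cite{i}.

Both steps have precedents. The degeneration is due to Pandharipande \cite{p}, and
Zinger \cite{z} extended it to $\PP^n$. It rests on a known obstruction to smoothing
contracted components (see \cite{p,v}), which we reprove as Corollary \ref{genus}.
Ran \cite{r1,r2} proved double point formulas for families of nodal curves and used
them to count nodal rational curves in $\PP^3$. Nguyen \cite{n} relates secants to
tangents through the blow up of the diagonal of $\PP^n\times\PP^n$, as we do. The
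monomials and tree induction of Section \ref{blowup} are of the kind used in
\cite{vz,hl}, where the centers are blown up in the opposite order. The idea of
studying a map by collapsing its contracted components is also familiar; see
\cite{rs}.

The simplification is that a single local statement, Lemma \ref{key}, controls the
boundary in both steps and for every $n$, so that no boundary stratum has to be
evaluated. The same lemma supplies the bundle map whose absence was noted in
\cite{z}. The general facts that we quote are stated in the Appendix.

\section{Geometry}
\subsection{Setup}\label{setup}

Fix $n\ge2$, $d\ge1$ and $j\in\CC$, and put $D=(n+1)d-1$. The constraints
$\beta_1,\dots,\beta_k$ are general translates, under $PGL_{n+1}$, of smooth
subvarieties of codimensions $c_i\ge2$ with $\sum(c_i-1)=D$. (A hypersurface
constraint would only multiply every term of Theorem \ref{main} by its
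intersection number with the curve.) The invariant $\tau_d$ counts the irreducible
degree $d$ curves that meet every $\beta_i$ and whose normalization is the elliptic
curve with invariant $j$.

\step{General position} For an algebraic family of curves in $\PP^n$ with parameter
space $S$,
\begin{equation}\label{gp}
\dim\{\mbox{members meeting all the constraints}\}\le\dim S-D .
\end{equation}
The bound drops by one for the members that meet a constraint twice, meet it at a
singular point, or meet two constraints at the same point. Both claims follow by
counting dimensions in $S\times(PGL_{n+1})^k$, since the translates of $\beta_i$
through one given point have codimension $c_i$, and those through two have
codimension $2c_i$.

Connected unions of rational curves of degree less than $d$ depend on at most $D-3$
parameters, and genus one curves of degree less than $d$ on at most $D-n$. So none
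of them meets all the constraints.

\step{The rational curves} Let $\cM_d\subset\Mb_{0,k}(\PP^n,d)$ be the space of
stable maps $(f,y_1,\dots,y_k)$ with $f(y_i)\in\beta_i$. Let
$\cU_d\subset\Mb_{0,k+1}(\PP^n,d)$ be its universal curve, with extra marked point
$y$ and $\ev=f(y)$. By the last paragraph these maps are birational onto their
images, so they have no automorphisms. By Kleiman's theorem $\cM_d$ and $\cU_d$ are
compact manifolds of dimensions $n-2$ and $n-1$, on which the smoothing parameters
of the nodes are part of local coordinate systems. We write $\partial\cM_d$ for the
divisor of maps with singular domain.

\begin{defn}
Let $f$ be a nonconstant map from a connected nodal curve to a complex manifold. A
\emph{cluster} is a connected component $Z$ of a fiber $f^{-1}(u)$. It is either a
point or a maximal connected contracted subcurve (a \emph{ghost}). Its
\emph{branches} are the branches of the noncontracted components at the points of
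$Z$. If there are $h$ of them, the derivatives of $f$ along them give vectors
$w_1,\dots,w_h$ at $u$, each defined up to scale. We say that $f$ is \emph{immersed
at $Z$} if these vectors are linearly independent.
\end{defn}

The genus of a cluster is its arithmetic genus, or zero if it is a point.

\begin{defn}[\cite{i}]\label{ltilde}
Let $L\to\cU_d$ be the tangent line at $y$, pulled back from $\Mb_{0,1}(\PP^n,d)$.
Let $\cZ_h\subset\cU_d$ be the closure of the locus where the cluster containing $y$
has $h$ branches; by Lemma \ref{imm} it is empty for $h>N=[\frac{n+1}2]$. Blow up
$\cZ_N$ and then the proper transforms of $\cZ_{N-1},\dots,\cZ_2$ in turn, obtaining
$\rho:\wt\cU_d\to\cU_d$. With $E_h$ the exceptional divisors, pulled back to
$\wt\cU_d$, put
\[ \wt L=\rho^*L\otimes\cO(E_2+\dots+E_N). \]
\end{defn}

\step{The genus one curves} Let $\Sigma_s$, $s\in\CC$, be the cubic
$Y^2=X(X-1)(X-s)$ with its point at infinity $o$. Then $\Sigma_0$ is nodal, and some
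$\Sigma_{s_j}$ has invariant $j$. Forgetting everything but the first marked point
maps $\Mb_{1,k}(\PP^n,d)$ to $\Mb_{1,1}$. Let
\[ \cX=\CC\times_{\Mb_{1,1}}\Mb_{1,k}(\PP^n,d), \]
which is proper over $\CC$. Let $\cN\subset\cX$ be the open set where the domain is
irreducible. Its fiber $\cN_s$ consists of the degree $d$ maps $f:\Sigma_s\to\PP^n$
with distinct smooth marked points $y_1=o,y_2,\dots,y_k$. Let $\cS_s\subset\cN_s$ be
the subscheme where $f(y_i)\in\beta_i$ for all $i$, and put $\delta=\#\cS_0$.

\medskip
\noindent{\large\bf Outline of the Proof of Theorem \ref{main}.}
Section \ref{counts} shows that a rational curve through the constraints is immersed
at each of its clusters. Section \ref{local} describes any family of maps near an
immersed cluster. From these we deduce that $n_j\tau_d=\delta$ (Proposition
\ref{degen}), and that $RT_{d,1}-\delta$ is a Chern number of the Gauss map of
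$\cU_d$ (Proposition \ref{double}). Finally, Proposition \ref{resolve} shows that
$\wt\cU_d$ resolves the Gauss map, with tautological bundle $\wt L$.

\subsection{The dimension counts}\label{counts}

\begin{lemma}\label{imm}
Let $f:C\to\PP^n$ be a degree $d$ map whose image meets all the constraints, and let
$Z$ be a cluster of the same genus as $C$. Then $f$ is immersed at $Z$. For each
$h$, the subspaces $\langle w_1,\dots,w_h\rangle\subset T_u\PP^n$ that arise in this
way form a family of dimension at most $n+1-2h$.
\end{lemma}

\begin{proof}
By the genus assumption, cutting $C$ at the branches of $Z$ detaches $h$ trees of
rational curves. After stabilization, each is a 1-marked stable map $(g,y)$ of some
degree $d_i\ge1$, with $g(y)=u$ and with $y$ on a noncontracted component. For fixed
$u$ such maps depend on $(n+1)d_i-2$ parameters. Letting $u$ vary, the $h$-tuples of
trees depend on
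\[ n+(n+1)d-2h=D+n+1-2h \]
parameters, and (\ref{gp}) gives the second claim.

The bundle $g^*\cO(1)(-y)$ has nonnegative degree on each component of a tree, so it
is globally generated. By the Euler sequence, so is $g^*T\PP^n(-y)$. Hence first
order deformations of $g$ that fix $g(y)$ move $dg(y)$ in every direction. It follows
that linear dependence of $w_1,\dots,w_h$ imposes at least $n+1-h$ conditions. This
leaves at most $D-h$ parameters, so by (\ref{gp}) it does not occur.
\end{proof}

\begin{lemma}\label{irr}
The map $\cN\to\CC$ is smooth of relative dimension $D+k$. For $s\in\{0,s_j\}$, the
set $\cS_s$ is finite and cut out transversally. It contains every point of $\cX_s$
that satisfies the constraints and has no cluster of genus one.
\end{lemma}

\begin{proof}
Suppose that $f:C\to\PP^n$ is a point of $\cX$ with no cluster of genus one. Then $f$
is nonconstant on the minimal genus one subcurve $K$, whose dualizing sheaf is
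trivial. The trees attached to $K$ have nonnegative degrees and do not affect $H^1$,
so
\[ H^1(C,f^*\cO(1))=H^0(K,f^*\cO(-1))^*=0 . \]
By the Euler sequence $H^1(C,f^*T\PP^n)=0$. Thus near $f$ the space of stable maps is
smooth over the deformations of the marked domain, with fibers of dimension
$(n+1)d=D+1$. This proves the first claim. It also shows that those $f$ whose domain
has $m$ nodes form a locus of dimension $D+k+1-m$ in $\Mb_{1,k}(\PP^n,d)$.

Over $s=0$ a reducible domain has $m\ge2$. Over $s=s_j$ it has $m\ge1$, and fixing
$j$ is one more condition. In both cases the maps with reducible domain have
dimension less than $D+k=\sum c_i$. The remaining claims follow from Kleiman's
theorem.
\end{proof}

\subsection{The neighborhood of a cluster}\label{local}

Let $\pi:\cC\to B$ be a proper flat family of connected nodal curves over a polydisc,
and let $F:\cC\to X$ be a holomorphic map to a manifold, nonconstant on every fiber.
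Let $Z$ be a cluster of the central fiber $C_0$, with image $u$. Throughout this
section we assume that \emph{$F|_{C_0}$ is immersed at $Z$}.

\begin{lemma}\label{key}
Every germ of a holomorphic function on $\cC$ along $Z$ has the form $G(\pi,F)$, with
$G$ holomorphic near $(0,u)\in B\times X$.
\end{lemma}

\begin{proof}
Let $M$ be the ring of these germs and $R$ the local ring of $B\times X$ at $(0,u)$.
The map $\phi=(\pi,F)$ is proper, and $M$ is a direct summand of the stalk of
$\phi_*\cO_\cC$. So $M$ is a finite $R$-module. We show that $1$ generates it, by
induction on $\dim B$.

Let $B$ be a point. A germ is constant on $Z$, so it amounts to $h$ convergent power
series, one on each branch, with a common constant term. Thus $M$ is local, and its
maximal ideal $\mathfrak m$ has $\mathfrak m/\mathfrak m^2=\CC^h$. The map
$\mathfrak m_R\to\mathfrak m/\mathfrak m^2$ is $G\mapsto(dG(w_1),\dots,dG(w_h))$,
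which is onto because the $w_i$ are independent. By Nakayama's lemma
$\mathfrak m_RM=\mathfrak m$, and by the same lemma $1$ generates $M$.

In general, let $t$ be a coordinate on $B$, and let $M'$ be the ring of germs for the
family over $\{t=0\}$. By flatness the kernel of $M\to M'$ is $tM$. By induction $1$
generates $M'$. So $M=R\cdot1+tM$, and Nakayama's lemma applies again.
\end{proof}

\begin{cor}\label{genus}
If $B$ is a disc and $C_t$ is smooth for $t\ne0$, then $Z$ has genus zero.
\end{cor}

\begin{proof}
Let $M^1$ be the summand of the stalk of $R^1\phi_*\cO_\cC$ that belongs to $Z$. In
the exact sequence $M\to M'\to M^1\stackrel{t}{\to}M^1$ the first map is onto, by
Lemma \ref{key} for $C_0$. So $t$ is injective on $M^1$. But $\phi$ is finite over
$t\ne0$, so a power of $t$ kills $M^1$. Hence $M^1=0$. Since $R^2\phi_*$ vanishes on
coherent sheaves, $H^1(Z,\cO_Z)$ is a quotient of $M^1$ and is zero as well.
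\end{proof}

Now suppose that the fibers have genus zero. Let $A_i$ be the component of $C_0$
carrying the $i$-th branch. Shrink $B$ and choose three disjoint sections through
smooth points of $C_0$ on $A_i$. Stabilizing this 3-marked family gives a map
$z_i:\cC\to\PP^1$. On each fiber $z_i$ is an isomorphism on the component carrying
the sections, and it contracts the others. We normalize it so that $z_i(Z)=0$.

\begin{cor}\label{form}
In genus zero, and in local coordinates at $u$, we have near $Z$
\begin{equation}\label{nf}
F=G(\pi,z_1,\dots,z_h),\qquad \frac{\partial G}{\partial z_i}(0)=w_i ,
\end{equation}
with $G$ holomorphic. In particular, let $p,q$ be points of a common fiber that tend
to points of $Z$, with $F(p)\neq F(q)$. Then every limit of the secant direction
$[F(p)-F(q)]$ lies in $\langle w_1,\dots,w_h\rangle$.
\end{cor}

\begin{proof}
The function $z_i$ is a coordinate on the $i$-th branch and vanishes on the others.
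So $Z$ is also a cluster of $(z_1,\dots,z_h):C_0\to(\PP^1)^h$, and this map is
immersed at $Z$. Apply Lemma \ref{key} to this map and to the coordinates of $F$. This
gives $G$, and restriction to the branches gives its derivatives. Consequently
\[ F(p)-F(q)=\sum_i\,(z_i(p)-z_i(q))\,(w_i+o(1)), \]
and the last claim follows from the independence of the $w_i$.
\end{proof}

\subsection{The enumerative invariant $\tau_d$}

\begin{prop}\label{degen}
$n_j\tau_d=\delta$.
\end{prop}

\begin{proof}
The image of a map in $\cS_{s_j}$ has degree $d$, by general position, so the map is
the normalization of its image. The degree $d$ curves with normalization
$\Sigma_{s_j}$ depend on $D$ parameters. So those through the constraints meet each
$\beta_i$ once, at $k$ distinct smooth points. Each such curve has $n_j$
parametrizations that send $o$ to its point on $\beta_1$. Hence
$\#\cS_{s_j}=n_j\tau_d$.

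Let $\overline\cN$ be the closure of $\cN$ in $\cX$, and let
$\overline\cS\subset\overline\cN$ be cut out by the constraints. Every point of
$\overline\cS$ is the central fiber of a family over a disc whose other domains are
smooth. At a cluster of genus one it would be immersed by Lemma \ref{imm},
contradicting Corollary \ref{genus}. So there is no such cluster. By Lemma \ref{irr},
the fibers of $\overline\cS\to\CC$ over $0$ and $s_j$ are $\cS_0$ and $\cS_{s_j}$, and
the map is \'etale along them. Being proper, it is a finite covering over a Zariski
open subset of $\CC$ containing $0$ and $s_j$. That subset is connected, so
$\#\cS_{s_j}=\#\cS_0$.
\end{proof}

\subsection{The contribution of the diagonal}

Let $P=\PP(T\PP^n)$ be the space of tangent directions, with its rank $n-1$ quotient
bundle $Q=T\PP^n/\cO_P(-1)$. By Lemma \ref{imm} the maps in $\cM_d-\partial\cM_d$ are
immersions. On the corresponding dense open subset of $\cU_d$ we have the \emph{Gauss
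map} $(f,y)\mapsto[df(y)]\in P$. Let $\cG\subset\cU_d\times P$ be the closure of its
graph.

\begin{prop}\label{double}
$\displaystyle RT_{d,1}(\beta_1\,|\,\beta_2,\dots,\beta_k)=\delta+\int_\cG c_{n-1}(Q)$.
\end{prop}

\begin{proof}
Let $V=\cU_d\times_{\cM_d}\cU_d$, and define $e:V\to\PP^n\times\PP^n$ by
$e(f,p,q)=(f(p),f(q))$. The space $V$ is flat over $\cM_d$ with reduced fibers, so it
is reduced of pure dimension $n$, and smooth domains are dense in it. The diagonal
$\Delta$ has class $\sum_{a+b=n}H^a\times H^b$. So (\ref{rt}) and Kleiman's theorem
give $RT_{d,1}=\int_Ve^*[\Delta]$.

Blow up $\PP^n\times\PP^n$ along $\Delta$, and $V$ along $e^{-1}(\Delta)$. Then $e$
lifts to the blow ups, and the exceptional divisor $P$ of the first pulls back to the
exceptional divisor $\Gamma$ of the second. By (\ref{keyf}),
\begin{equation}\label{gamma}
RT_{d,1}=\int_\Gamma c_{n-1}(Q).
\end{equation}
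The map $\Gamma\to P$ records limits of secant directions. The components of $\Gamma$
are of three kinds.

\step{(i) Double points} Suppose that $f(p)=f(q)$ and that $p,q$ lie in different
clusters. Make them into marked points, inserting ghost components if necessary, and
glue them together. The result is a point of $\cX_0$ that satisfies the constraints and
does not contract its cycle. By Lemma \ref{irr} its domain is irreducible. So
$(f,p,q)$ lies in the smooth open subset of $V$ where the domain is $\PP^1$ and
$p,q,y_1,\dots,y_k$ are distinct.

On this subset normalize $(p,q,y_1)=(0,\infty,1)$. The equation $f(p)=f(q)$ then says
that $f$ descends to $\PP^1/(0\sim\infty)\cong\Sigma_0$, so it defines the scheme
$\cS_0$. This consists of $\delta$ reduced points. Each gives a reduced component of
$\Gamma$ that maps isomorphically to a fiber $\PP^{n-1}$ of $P$, and so contributes
$1$ to (\ref{gamma}).

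\step{(ii) The diagonal} At all other points of $e^{-1}(\Delta)$, the points $p$ and
$q$ lie in the same cluster. Over $\cM_d-\partial\cM_d$ this means $p=q$. Since $f$ is
an immersion, $e^{-1}(\Delta)$ is the reduced divisor $\{p=q\}$ there, and it maps to
$P$ by the Gauss map. So $\cG$ occurs in $\Gamma$ with multiplicity one.

\step{(iii) The boundary} The remaining components lie over $\partial\cM_d$. By
Corollary \ref{form}, they map into the union of the spaces
$\PP\langle w_1,\dots,w_h\rangle$ over all clusters of all maps in $\partial\cM_d$.
For $h=1$ these are tangent directions to curves in $\partial\cM_d$, and they sweep
out a set of dimension at most $(n-3)+1$. For $h\ge2$, Lemma \ref{imm} bounds the
dimension by $(n+1-2h)+(h-1)=n-h$. So the image in $P$ has dimension at most $n-2$,
and these components contribute zero.
\end{proof}

\section{Computations on the blow up}\label{blowup}

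It remains to express the integral over $\cG$ in terms of $\wt L$. The derivative at
$y$ is a bundle map $a:L\to\ev^*T\PP^n$ on $\cU_d$. Let $I$ be the ideal generated by
its components.

\begin{prop}\label{resolve}
The ideal $I$ pulls back to $\cO(-E_2-\dots-E_N)$ on $\wt\cU_d$. Thus $a$ induces a
nowhere vanishing map $\wt L\to\ev^*T\PP^n$.
\end{prop}

\begin{proof}
Work on a small polydisc $B\subset\cU_d$, with the family of 1-marked stable maps
obtained by forgetting $y_1,\dots,y_k$. Let $Z$ be the cluster of the central fiber
that contains $y$. The components of $Z$ and the components $A_1,\dots,A_h$ are the
vertices of a tree $\cT$, rooted at the component containing $y$, with leaves $A_i$.
(If $Z=\{y\}$, it is a single vertex.) By stability every vertex other than a leaf has
at least two children. Let $t_\epsilon$ be the smoothing parameter of the node
corresponding to an edge $\epsilon$. The $t_\epsilon$ are products of pairwise disjoint
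nonempty sets of coordinates on $B$.

\step{The ideal} By Lemma \ref{imm} and (\ref{nf}), we have
$a=\sum dz_i(y)\,\partial G/\partial z_i$, with the vectors $\partial G/\partial z_i$
independent. So $I=(dz_1(y),\dots,dz_h(y))$. Now $dz_i(y)$ vanishes exactly when $z_i$
contracts the component containing $y$, that is, when $t_\epsilon=0$ for an edge between
the root and $A_i$.

The vanishing is simple. Indeed, near a general point of $\{t_\epsilon=0\}$ the family
is $\{zz'=t_\epsilon\}\subset\PP^1\times\PP^1$, with $y$ at $z'=\infty$ and with $z$ a
M\"obius transform of $z_i$; there $dz=t_\epsilon\,d(1/z')$. Therefore $I$ is the
pullback of the ideal
\[ I_\cT=(\lambda_1,\dots,\lambda_h),\qquad
\lambda_i=\prod_{\epsilon\ \text{between the root and}\ A_i}t_\epsilon , \]
on the affine space with coordinates $t=(t_\epsilon)$.

\step{The centers} The number of branches at a point of $B$ is a function $h_\cT(t)$,
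computed as follows. Contract the edges with $t_\epsilon\ne0$, and call a vertex of the
resulting tree \emph{active} if it contains a leaf of $\cT$. The active vertices are the
noncontracted components, and $h_\cT(t)$ counts those with no active ancestor.

The map $t$ from $B$ to affine space is flat with reduced fibers. So pulling back by it
commutes with reduced closures, blow ups and proper transforms. It is therefore enough
to prove the claim on affine space, for the ideal $I_\cT$ and the closures of the level
sets of $h_\cT$.

\step{Induction on the number of leaves} If $\cT$ is a single vertex, then $I_\cT=(1)$
and nothing is blown up. Otherwise let $t_1,\dots,t_h$ be the coordinates of the edges
that end at leaves. Since every parent has at least two children, $h_\cT\le h$ with
equality exactly on $\{t_1=\dots=t_h=0\}$. This is the first center.

By symmetry we need only consider the chart of the blow up in which $t_i=t_1t_i'$ for
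$2\le i\le h$. Let $v$ be the parent of the first leaf. Form $\cT'$ by deleting all
descendants of $v$, and use the coordinates $t_i'$ on the surviving old leaf edges. Every
$\lambda_i$ is divisible by $t_1$, and those of the leaves below $v$ are multiples of
$\lambda_1$. Hence
\[ I_\cT=t_1\,I_{\cT'}, \]
where $t_1=0$ is the exceptional divisor. Off this divisor $v$ is active, so
$h_\cT=h_{\cT'}$ there. As $t_1$ is not an edge coordinate of $\cT'$, the proper
transforms of the remaining centers are the centers for $\cT'$, times an affine space.
The tree $\cT'$ has fewer leaves, so the claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{resolve} the Gauss map extends to $\wt\cU_d$. This gives a birational
morphism $\wt\cU_d\to\cG$, under which $Q$ pulls back to $\ev^*T\PP^n/\wt L$. By
Propositions \ref{degen} and \ref{double},
\[ RT_{d,1}-n_j\tau_d=\int_\cG c_{n-1}(Q)
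=\int_{\wt\cU_d}\frac{\ev^*(1+H)^{n+1}}{1-c_1(\wt L^*)} . \]
The coefficient of $\ev^*(H^{n-1-i})c_1^i(\wt L^*)$ on the right is
$\binom{n+1}{n-1-i}=\binom{n+1}{i+2}$.
\end{proof}

\section{Applications to $\PP^2$ and $\PP^3$}

As a check on the conventions, we recover the explicit formulas of \cite{p} and
\cite{i}. Write $x=c_1(L^*)$, $\wt x=c_1(\wt L^*)$ and $\eta=\ev^*H$.

For $n=2$, the space $\cU_d$ consists of $\sigma_d$ copies of $\PP^1$, and $\wt L=L$.
We have $RT_{d,1}=d^2\sigma_d$, $\int\eta=d\sigma_d$ and $\int x=-2\sigma_d$. So
\[ n_j\tau_d=(d-1)(d-2)\,\sigma_d . \]

For $n=3$, the surface $\cU_d$ is fibered in rational curves and $x$ is its relative
canonical class. Suppose that it has $r$ reducible fibers, and write $d_1,d_2$ for the
degrees of the components of such a fiber. Then $\cZ_2$ is the set of their nodes, so
$x^2=-r$, $\wt x^2=-2r$ and $\wt x\eta=x\eta$. Also $\eta^2=\sigma_d(l)$, the number of
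rational curves through the constraints and one more line, and
$RT_{d,1}=2d\,\sigma_d(l)$. The class $dx+2\eta$ has degree zero on the fibers and
degrees $\pm(d_1-d_2)$ on the components, so its square is $-\sum(d_1-d_2)^2$. This gives
$d\,x\eta=\sum d_1d_2-\sigma_d(l)$, and hence
\begin{equation}\label{p3}
n_j\tau_d=\frac{2(d-1)(d-2)}d\,\sigma_d(l)
-\frac2d\sum_{\text{reducible fibers}}(2d_1d_2-d).
\end{equation}

\step{Example} For cubics through five points and a line, $\sigma_3(l)=5$. There are ten
reducible fibers, one for each choice of the two points on the linear component. So
(\ref{p3}) gives $\tau_3=0$, as it should, since genus one cubics are planar. Cela and
Koyama \cite{ck} obtain the value $3$ from Ionel's formula in this case. That is the
value (\ref{p3}) would give for $n_j=2$ if the ten fibers were counted as one.

\section{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
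\setcounter{equation}{0}

We list the results used without proof.

\step{The perturbed invariant \cite{rt}} The composition law, together with the fact
that the genus zero invariants of $\PP^n$ are enumerative, gives
\begin{equation}\label{rt}
RT_{d,1}(\beta_1\,|\,\beta_2,\dots,\beta_k)
=\sum_{a+b=n}\sigma_d(H^a,H^b,\beta_1,\dots,\beta_k).
\end{equation}
Here $H^a$ is a general linear subspace of codimension $a$, and $\sigma_d$ counts degree
$d$ maps from $\PP^1$ with one marked point on each constraint, up to reparametrization.

\step{Stable maps \cite{bm,fp}} The stack $\Mb_{g,k}(\PP^n,d)$ is proper, and its
universal curve is $\Mb_{g,k+1}(\PP^n,d)$. Where $H^1(C,f^*T\PP^n)=0$, it is smooth over
the deformations of the marked domain, with relative tangent space $H^0(C,f^*T\PP^n)$. In
genus zero this holds everywhere, and the dimension is $(n+1)d+n-3+k$. When forgetting
marked points contracts a chain of components to a node, the smoothing parameter of that
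node is the product of those of the nodes of the chain.

\step{Kleiman's theorem \cite{k}} Let $W$ be a complex variety with a morphism to a
homogeneous space, here a product of copies of $\PP^n$. The preimage of a general translate
of a subvariety of codimension $c$ is empty or has codimension $c$ in $W$. If $W$ and the
subvariety are smooth, the intersection is transverse.

\step{Direct images \cite{bs}} Let $\phi$ be a proper holomorphic map and $\cal F$ a
coherent sheaf. Then $R^i\phi_*{\cal F}$ is coherent. Its stalk at a point is the direct
limit of $H^i(U,{\cal F})$ over the neighborhoods $U$ of the fiber, and it vanishes if $i$
exceeds the dimension of the fiber.

\step{The class of the diagonal \cite[Proposition 6.7(a)]{f}} If $b$ is the blow up of
$\PP^n\times\PP^n$ along $\Delta$, and $\iota$ is the inclusion of the exceptional divisor
$P$, then
\begin{equation}\label{keyf}
b^*[\Delta]=\iota_*\,c_{n-1}(Q).
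\end{equation}

\end{document}
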